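# Asymptotic Analysis of the Semidefinite Relaxation MIMO Detector via Approximate Message Passing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semidefinite relaxation (SDR) is a standard method for detecting binary symbols sent over a multiple-input multiple-output (MIMO) channel. Simulations have long suggested that it is nearly optimal, but its bit error rate in large systems has not been determined. We compute this error rate exactly for real i.i.d. Gaussian channels with at least as many outputs as inputs, at every noise level. The limit is a Gaussian tail probability whose argument solves three scalar equations. The formula shows that the loss of SDR relative to the matched filter bound tends to 0 dB as the noise vanishes. This holds even for square channels, on which the box relaxation loses 3 dB. The proof adapts the state evolution analysis of the complex LASSO to a semidefinite program.

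**Index Terms:** MIMO detection, semidefinite relaxation, approximate message passing, state evolution.

## I. Introduction

A basic task in digital communication is to recover $x_o\in\{-1,1\}^n$ from
$$y=Hx_o+\sigma w,$$
where $H\in\mathbb R^{m\times n}$ is known and $w$ is noise. Maximum likelihood detection is NP-hard in general, so receivers use relaxations. The semidefinite relaxation of [1], [2] is among the most studied. Existing theory describes its diversity order, bounds its approximation ratio, and gives conditions for tightness. None of these results determines the fraction of symbols it gets wrong in a large system at a fixed noise level.

We answer this question with the method that Maleki, Anitori, Yang, and Baraniuk [3] used for the complex LASSO. They build an approximate message passing (AMP) iteration around a denoiser that acts on a group of coordinates. They reduce its state evolution (SE) to scalar equations by rotational symmetry, and then read off the behavior of the convex program from the fixed point. In SDR, the group attached to a symbol is a unit vector of growing dimension. We show that two coordinates suffice to describe it.

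### A. The box relaxation

The box relaxation minimizes the residual $y-Hx$ over $x\in[-1,1]^n$ and returns the signs of the minimizer. Thrampoulidis, Xu, and Hassibi [4] found its limiting error rate by a Gaussian comparison argument. That argument requires $H$ to act on a single vector, so it does not apply directly to SDR.

### B. The semidefinite relaxation

SDR replaces the outer product of $(x,1)$ with itself by a positive semidefinite matrix with unit diagonal. Writing this matrix as $\begin{pmatrix}xx^T+\Sigma&x\\x^T&1\end{pmatrix}$ gives
$$\min_{x,\Sigma}\ J(x,\Sigma)\triangleq\frac1n\left(|y-Hx|^2+\operatorname{Tr}H\Sigma H^T\right)\quad\text{s.t. }\Sigma\succeq0,\ \ \Sigma_{ii}=1-x_i^2. \tag{1}$$
Let $(\hat x,\hat\Sigma)$ be any minimizer. The detector outputs $\operatorname{sign}(\hat x)$.

### C. Notation

The entries of $H$ are i.i.d. $N(0,1/n)$, the noise $w\sim N(0,I_m)$ is independent of $H$, and $x_o$ is arbitrary. We fix $\sigma>0$ and let $n\to\infty$ with $m/n\to\delta\ge1$.

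For vectors, $|v|$ is the Euclidean norm, $\|v\|=|v|/\sqrt n$, and $\langle v,v'\rangle=v^Tv'/n$. Scalar functions and products act entrywise. We write $Z$ for a standard normal variable and $Q(a)=\mathbb P(Z>a)$. The abbreviation w.h.p. means with probability tending to one.

### D. Performance criteria

*1) Bit error rate:* BER is the fraction of indices with $\operatorname{sign}(\hat x_i)\ne x_{o,i}$.

*2) Noise sensitivity:* If BER tends to $Q(1/\tau)$, we call $\lim_{\sigma\to0}\tau^2/\sigma^2$ the low-noise sensitivity. For uniform $x_o$, a receiver that is told all the other symbols still has limiting error probability $Q(\sqrt\delta/\sigma)$. This is the *matched filter bound*, and it shows that the sensitivity is at least $1/\delta$. The box relaxation has sensitivity $1/(\delta-1/2)$ [4].

### E. Contributions

Theorem III.3 gives the limiting BER, optimal value, and output distribution of SDR for every $\delta\ge1$ and $\sigma>0$. Theorem III.4 shows that the low-noise sensitivity of SDR is the optimal value $1/\delta$. For $\delta>1$, it also shows that the ratio of the limiting BER to the matched filter bound tends to one as $\sigma\to0$.

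### F. Related work

Jaldén and Ottersten [5] proved that SDR has full diversity on real Gaussian channels with $m\ge n$. Their dimensions are fixed while the noise vanishes. Kisialiou and Luo [6] and So [7] proved constant-factor approximation guarantees for the objective. Conditions for tightness appear in [8] and its references. To our knowledge, the closest exact BER result is [4].

Other detectors are better understood. AMP with a Bayesian denoiser is analyzed in [9]. Papailiopoulos [10] obtains polynomial-time recovery of the whole block at the maximum likelihood threshold, where the signal-to-noise ratio grows with $n$. These results do not give the error rate of (1).

Javanmard, Montanari, and Ricci-Tersenghi [11] used the nonrigorous cavity method to predict the error of semidefinite programs for synchronization. Our denoiser has the algebraic form that appears in their equations.

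Several tools in the proof are borrowed. AMP is due to [12], and its use for analyzing a convex program is due to [13]. Lemma IV.1 is a form of Gaussian conditioning [14], close to the construction in [15]. Gaussian comparison after conditioning on AMP iterates was developed by Celentano [16]. Our feasible point resembles the Gaussian-process solutions used for sparse graphs in [17]. The main new ingredient is Proposition III.2.

### G. Organization of the paper

Section II defines the denoiser and the iteration. Section III states the results, and Section IV proves them.

## II. Approximate Message Passing for SDR

A feasible point of (1) assigns a unit vector to each symbol. One coordinate of this vector is $x_i$, and the objective is invariant under a common rotation of the remaining coordinates. This suggests keeping only their length $\sqrt{1-x_i^2}$.

For $t>0$ and $\kappa\in[0,1]$, put $b=1-\kappa$ and define
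$$\eta(h)\triangleq\arg\min_{|x|\le1}\ (x-h)^2+\kappa\big(\sqrt{1-x^2}-t\big)^2 .$$
This is a weighted projection of $(h,t)$ onto the unit circle. Throughout, we use the following functions of $h$:
$$X=\eta(h),\qquad u=1-X,\qquad R=\sqrt{1-X^2},\qquad r=R/t .$$

**Lemma II.1.** *The function $\eta$ is jointly continuous in $(h,t,\kappa)$. For $\kappa=0$, it clips $h$ to $[-1,1]$. For $\kappa>0$, it is an odd, increasing, smooth bijection onto $(-1,1)$, and*
$$h=X(b+\kappa/r),\qquad \eta'=\frac1{b+\kappa/(rR^2)}\le\min\{b+\kappa r,\ t^2r^3/\kappa\}. \tag{2}$$
*The bound $b+\kappa r$ is strict for $h\neq0$.*

The proof is in Section IV-A.

The associated AMP iteration is
$$x^{k+1}=\eta\big(x^k+\delta^{-1}H^Tz^k\big),\qquad z^{k+1}=y-Hx^{k+1}+\frac\chi\delta z^k, \tag{3}$$
where $\chi$ is the mean derivative of $\eta$. We use (3) only as a guide. Section IV-D constructs an idealized version of its iterates directly, so no SE theorem is assumed.

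## III. Formal Analysis of SDR

### A. State evolution

Take $h=1+\tau Z$, and define
$$\chi=\mathbb E[ZX]/\tau=\mathbb E\eta'(h),\qquad \bar r=\mathbb Er,\qquad\lambda=\delta-\chi,\qquad\mu=\delta-\bar r .$$
The state $(\tau,t,\kappa)\in(0,\infty)^2\times(0,1)$ is a *fixed point* if
$$\delta\tau^2=\sigma^2+\mathbb Eu^2,\qquad\delta t^2=\mathbb ER^2,\qquad\mu=\kappa\lambda. \tag{4}$$
The first equation is the usual SE relation for (3). The second is its counterpart for the remaining coordinates, and can be written $\mathbb Er^2=\delta$. The third balances the two contributions to $J$.

**Proposition III.1.** *For every $\delta\ge1$ and $\sigma>0$, a fixed point exists. At any fixed point, $\lambda>0$, $\mu>0$, and $\mathbb E\eta'(h)^2<\delta$.*

The proof is in Section IV-B.

### B. Stability of the fixed point

The AMP iterate will provide a candidate dual solution for (1). This candidate depends on $H$, and the dependence could create a negative eigenvalue that makes it infeasible. The following inequality rules this out.

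**Proposition III.2.** *Let $\tau,t>0$ and $\kappa\in(0,1)$ satisfy $\mathbb Er^2=\delta\ge1$. Then*
$$\vartheta\triangleq\frac{\mathbb E[ru^2]}{\delta\tau^2}<1 .$$

The proof is in Section IV-C.

### C. Connection between state evolution and SDR

**Theorem III.3.** *Let $\delta\ge1$ and $\sigma>0$. The fixed point of (4) is unique, and*
$$\mathrm{BER}\to Q(1/\tau)$$
*in probability. The following limits also hold in probability:*

- *(a) $J(\hat x,\hat\Sigma)\to J_*\triangleq\lambda^2\tau^2+\mu^2t^2$.*
- *(b) $\frac1n\sum_iF(x_{o,i}\hat x_i)\to\mathbb EF(\eta(1+\tau Z))$ for every continuous $F$.*
- *(c) $\|\hat\Sigma\|_{\rm op}/n\to0$.*

The proof is in Section IV-D.

By (b), $\operatorname{Tr}\hat\Sigma/n\to\delta t^2>0$, so the relaxation is not tight at any fixed noise level. By (c), its solution nevertheless has only one eigenvalue of order $n$. Rounding the leading eigenvector, signed to make its last entry positive, therefore gives the same limiting BER.

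### D. Noise sensitivity

**Theorem III.4.** *For every $\delta\ge1$,*
$$\lim_{\sigma\to0}\frac{\tau^2}{\sigma^2}=\frac1\delta .$$
*If $\delta>1$, then also $Q(1/\tau)/Q(\sqrt\delta/\sigma)\to1$ as $\sigma\to0$.*

The proof is in Section IV-E. At low noise, SDR thus gains a factor $\delta/(\delta-1/2)$ in signal-to-noise ratio over the box relaxation, and no detector can gain more.

### E. Discussion

Binary signaling over an i.i.d. complex Gaussian channel with $m_c$ outputs is our model with $m=2m_c$, so it is covered when $m_c\ge n/2$. We do not treat $\delta<1$ or complex constellations. The assumption $\delta\ge1$ enters Theorem III.3 through Propositions III.1 and III.2.

## IV. Proofs of the Main Results

### A. Proof of Lemma II.1

Up to a constant, the objective defining $\eta$ is $bx^2-2hx-2\kappa t\sqrt{1-x^2}$. It is strictly convex, so its minimizer is unique and continuous in the parameters.

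For $\kappa>0$, the minimizer is interior and satisfies $h=bX+\kappa tX/R$. Differentiating gives the formula for $\eta'$. Since $R\le1$, we have $\eta'\le(b+\kappa/r)^{-1}\le b+\kappa r$, and the first inequality is strict for $h\ne0$. Dropping $b$ from the denominator gives the other bound. ∎

### B. Proof of Proposition III.1

The Poincaré–Miranda theorem states that a continuous map on a box has a zero if its $i$th component has opposite weak signs on the $i$th pair of faces. We apply it to
$$f_1=\delta\tau^2-\sigma^2-\mathbb Eu^2,\qquad f_2=\delta-\mathbb Er^2,\qquad f_3=b\sqrt{\delta\,\mathbb Er^2}+\kappa\chi-\bar r$$
on the box $\sigma^2\le\delta\tau^2\le\sigma^2+4$, $t_0\le t\le1$, $0\le\kappa\le1$.

- Since $0\le u\le2$, the function $f_1$ has the required signs.
- At $t=1$, we have $f_2\ge0$. If $|h|\le t/2$, then $|X|\le1/2$, so $\mathbb Er^2\ge\frac34t^{-2}\mathbb P(|h|\le t/2)$. This tends to infinity as $t\to0$, uniformly in the other parameters. Hence $f_2<0$ at a small enough $t_0$.
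- At $\kappa=0$, we have $f_3>0$ because $r$ is not constant and $\delta\ge1$. At $\kappa=1$, we have $f_3=\mathbb E[rR^2]-\bar r<0$.

The resulting zero has $0<\kappa<1$ and solves (4).

At any fixed point, $\bar r<\sqrt\delta\le\delta$. Thus $\mu>0$ and $\lambda=\mu/\kappa>0$. Finally,
$$\mathbb E\eta'^2<\mathbb E(b+\kappa r)^2\le b+\kappa\delta\le\delta.\qquad∎$$

### C. Proof of Proposition III.2

We pair $Z$ with $-Z$, which reduces the claim to a deterministic inequality.

*1) Reduction:* Write $X=\cos\phi$ and $R=\sin\phi$ with $0<\phi<\pi$. Put $s=1-h\sim N(0,\tau^2)$. By (2), $s$ increases with $\phi$, and
$$s=bu+\kappa(1-t\cot\phi),\qquad r(u-s)=\kappa X(1-r). \tag{5}$$

Since $t^2\le\mathbb ER^2<1$, equation (2) gives $|h|\le|X|/R$, that is, $R^2\le1/(1+h^2)$. Averaging over $\pm s$ yields
$$t^2\le\sup_s\frac{2+s^2}{4+s^4}=\frac{1+\sqrt2}4,\qquad\text{so}\quad t<0.777 .$$

The function $\gamma(\phi)=Xu/R=RX/(1+X)$ increases on $(0,\phi_*]$, where $\cos\phi_*=(\sqrt5-1)/2$. We have $\sin\phi_*>0.786$ and $\gamma_*\triangleq\gamma(\phi_*)<0.301$. Therefore $\phi_0\triangleq\arcsin t<\phi_*$, and $\gamma_0\triangleq\gamma(\phi_0)\le\min\{t/2,\gamma_*\}$. Define
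$$A(\phi)=\kappa(R-t)\left(\tfrac12\gamma_0(R+t)-R\gamma\right).$$
The two bracketed factors have opposite signs on $(0,\phi_*]$, so $A\le0$ there. By (5),
$$u^2R+\tfrac12\kappa\gamma_0(R^2-t^2)=s\,uR+A. \tag{6}$$

Fix $L>0$, and let $\psi<\phi$ be the angles at which $s=-L$ and $s=L$. From now on, $[F]=F(\phi)-F(\psi)$, and functions without an argument are evaluated at $\phi$. By (5),
$$\tan\psi\le\frac{\kappa t}{\kappa+L}\le\frac t{1+L}. \tag{7}$$
In particular, $\psi<\phi_0$ and $A(\psi)\le0$.

Put $I(\phi)=\int_0^\phi\sin^3\theta\,d\theta=u^2-u^3/3$. We will prove that
$$[uR]+\frac AL\le T\triangleq\Big(1-\frac b2\Big)\Big(\frac{b[I]}t+\kappa(\phi-\psi)\Big)+bLt. \tag{8}$$

This implies the proposition. Indeed, $ds=(bR+\kappa t/R^2)\,d\phi$, so
$$T=t\int_{-L}^L\big((1-b/2)r^2+b/2\big)\,ds .$$
By (8), the sum of the left side of (6) over $s=\pm L$ is at most $LT$. The inequality is strict for large $L$, because that sum is bounded. Averaging over $L=|s|$ and using Gaussian integration by parts gives
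$$\mathbb E[u^2R]+\tfrac12\kappa\gamma_0t^2(\delta-1)<t\tau^2\big((1-b/2)\delta+b/2\big)\le t\tau^2\delta .$$
Since $\delta\ge1$, we conclude that $\vartheta<1$.

*2) The case $\phi<\phi_0$:* Put $p=ru$, and use subscripts $+$ and $-$ for values at $\phi$ and $\psi$. We first show that $[p]\le L$. By (5), $(p-rs)/(1-r)=\kappa X$, which is decreasing. Hence
$$\frac{p_+-r_+L}{1-r_+}<\frac{p_-+r_-L}{1-r_-}.$$
If $L<[p]$, this remains true with $L$ replaced by $[p]$. Rearranging then gives $\Lambda_-<\Lambda_+$, where $\Lambda=(1-2r)/((1-r)p)$.

However, $\Lambda$ decreases on $0<r<1$. This is clear for $r\le1/2$. For $r>1/2$, we have $\Lambda<0$ and, since $X>1/2$,
$$\frac{d\log|\Lambda|}{dr}=\frac1{(2r-1)(1-r)}-\frac{2+1/X}r>8-8=0 .$$
Thus $[p]\le L$, which gives $b[uR]\le bLt$.

On $(0,\phi_0)$, we also have
$$\frac{d(uR)}{d\phi}=u(3-2u)\le\tfrac32R^2\le\min\{1,\tfrac12+R^3\}\le1-\tfrac b2+bR^3 .$$
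Integrate, multiply by $\kappa$, and use $\kappa\le(1-b/2)/t$. This gives $\kappa[uR]\le T-bLt$. Since $A\le0$, (8) follows.

*3) Two bounds for $\phi\ge\phi_0$:* The remaining cases use
$$2IL\ge u^2R^2,\qquad I(\psi)\le t\,(uR)(\psi). \tag{9}$$
For $\phi\le\pi/2$, the first bound follows from $2I\ge uR^2$ and $L\ge u$, the latter by (5). For $\phi>\pi/2$, it follows from $L\ge1$ and $2-2u/3\ge u(2-u)$. The second bound holds because $I\le uR^2$ and $R<t$ at $\psi$.

*4) The case $\phi_0\le\phi\le\pi/2$:* Put $\beta=\sqrt{2-b}$. By (9) and the arithmetic-geometric mean inequality, $\beta[I]/(2t)+Lt/\beta\ge[uR]$. Multiplying by $b\beta$ gives
$$T\ge b\beta[uR]+\kappa(1-b/2)(\phi-\psi).$$
Moreover, $1-b\beta\le1.04\,\kappa(1-b/2)$. After division by $\beta-1$, this is the inequality $0.52\beta^3-0.48\beta^2-\beta+1\ge0$. The minimum of this cubic over $\beta>0$ is attained near $1.1654$ and exceeds $0.005$.

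With $f(\phi)=\phi-1.04uR$, we obtain $T-[uR]\ge\kappa(1-b/2)[f]$. It therefore suffices to show
$$[f]\ge\frac{2\max(A,0)}{\kappa L}. \tag{10}$$

On $(0,\pi/2]$, the derivative $f'=1-1.04u(3-2u)$ changes sign once, from positive to negative, at $u\approx0.464$. This lies beyond $u_*\triangleq u(\phi_*)\approx0.382$. Hence (10) holds for $\phi\le\phi_*$.

For $\phi\ge\phi_*$, we have $f(\phi)\ge\min\{f(\phi_*),f(\pi/2)\}>0.53$. By (7) and $L\ge u$,
$$f(\psi)+\frac{2\max(A,0)}{\kappa L}\le\arctan\frac t{1+u}+(1-t)\Big(\frac{\gamma_*(R+t)}u-2X\Big)_+ .$$
The right side is convex in $u\in[u_*,1]$, since $R/u=\sqrt{2/u-1}$ is convex there. At $u_*$, its second term vanishes and its first is below $0.52$. At $u=1$, it is at most $t/2+0.301(1-t^2)<0.51$. This proves (10).

*5) The case $\phi>\pi/2$:* Put $x=-X\in(0,1)$, $\ell=1+tx/R$, and $e=\gamma_0(1-t^2)/2$. Then $L=bu+\kappa\ell\ge1$, and $1/L\le b/u+\kappa/\ell$. By (6),
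$$[uR]+A/L\le b\,uR+\kappa N-(uR)(\psi),\qquad N\triangleq u^2R/\ell+e .$$
By (9), $I/(2t)+Lt\ge uR$. By (7), $(1-b/2)\psi\le\kappa t/2$. Together with the second bound in (9), these give
$$T\ge b\,uR+\kappa\Big\{\kappa\Big(\phi-\frac t2\Big)+b\,\frac{\phi+I/t}2\Big\}-(uR)(\psi).$$
It remains to show that both $\phi-t/2$ and $(\phi+I/t)/2$ are at least $N$.

For the first, note that
$$u^2R\le(1+x)^2(1-x^2/2)=1+2x+\tfrac12x^2-x^3-\tfrac12x^4\le1.51+x. \tag{11}$$
The last step uses $x(1-x^2)\le0.385$ and $x^2(1-x^2)\le1/4$. The bounds on $\gamma_0$ and $t$ give $t/2+e\le3\theta/4$, where $\theta=\min\{t,0.6\}$. Since $\phi\ge\pi/2+x$, it suffices to check that
$$(\pi/2+x-3\theta/4)(1+\theta x)\ge u^2R .$$
The left side is concave in $\theta$, so we check the endpoints. At $\theta=0$, the inequality follows from (11). At $\theta=0.6$, (11) shows that the difference is at least $0.12-0.328x+x^3>0$. Thus $\phi-t/2\ge N$.

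For the second, suppose first that $\phi\le3\pi/4$. The function $I$ is concave on $[\pi/2,3\pi/4]$, with $I(\pi/2)=2/3$ and $I(3\pi/4)>1.25$. Checking the endpoints gives $I\ge0.777(\phi-0.777)\ge t(\phi-t)$. Hence $(\phi+I/t)/2\ge\phi-t/2\ge N$.

If $\phi>3\pi/4$, then $\ell\ge1+t$ and $(\phi+I/t)/2-e\ge1+0.6/t$. The claim follows from $(1+t)(1+0.6/t)>3>u^2R$. ∎

### D. Proof of Theorem III.3

By changing the signs of columns of $H$, we may take $x_o=\mathbf 1$. Fix any solution of (4), and put $\omega=\sqrt\delta\,\tau$.

The matrix $\tilde H=[H,\ w/\sqrt n]$ has i.i.d. $N(0,1/n)$ entries, and $y-Hx=\tilde H(\mathbf 1-x,\sigma\sqrt n)$. Thus (1) depends only on $\tilde H^T\tilde H$, and we may use any model with the correct law for this matrix.

*1) A model for the channel:* Let $g_0,\dots,g_{m-1}\sim N(0,I_{n+1})$, and let $c_j$ have the chi distribution with $m-j$ degrees of freedom. Take all of these independent.

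**Lemma IV.1.** *Let $K\le\min(m,n)$. Let $q_0,\dots,q_{K-1}\in\mathbb R^{n+1}$ be Euclidean orthonormal vectors, with $q_j$ a function of $g_0,\dots,g_{j-1}$. Let $P_j$ project onto the span of $q_0,\dots,q_{\min(j,K-1)}$. Put*
$$a_j=(I-P_j)g_j+c_jq_j,$$
*omitting the last term for $j\ge K$. Then $\sum_ja_ja_j^T$ has the law of $n\tilde H^T\tilde H$.*

*Proof.* The case $K=0$ is immediate. To pass from $K$ to $K+1$, condition on the variables with index below $K$. Each remaining row equals $(q_K^Tg_j)q_K+(I-P_{K-1}-q_Kq_K^T)g_j$. The vector $\xi=(q_K^Tg_j)_{j\ge K}$ is standard normal and independent of the second terms. Mix these rows by an orthogonal matrix that depends only on $\xi$ and sends it to $(|\xi|,0,\dots,0)$. This preserves $\sum_ja_ja_j^T$ and the conditional law of the second terms. ∎

Let $G_0,G_1,\dots$ be i.i.d. standard normal variables. Let $\mathcal H=L^2\oplus\mathbb R$, where $L^2$ consists of their square-integrable functions. For $E=(F,c)\in\mathcal H$ depending on finitely many $G_j$, let $\underline E\in\mathbb R^{n+1}$ have entries $F(g_{0i},g_{1i},\dots)$ for $i\le n$ and last entry $c\sqrt n$. We identify $F$ with $(F,0)$, and $\mathbb R^n$ with $\mathbb R^n\times\{0\}$. The law of large numbers gives $\langle\underline E,\underline E'\rangle\to\langle E,E'\rangle_{\mathcal H}$.

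Fix $K$. Suppose $U_0,\dots,U_{K-1}$ are orthonormal in $\mathcal H$, with $U_j$ depending only on $G_0,\dots,G_{j-1}$. Obtain the $q_j$ by applying Gram–Schmidt to the $\underline U_j$. Since $|P_jg_j|$ is bounded in probability,
$$\big\|a_j-\sqrt\delta\,\underline U_j-\underline G_j\big\|\to0\qquad(j<K). \tag{12}$$

Let $\mathcal J$ be the linear isometry $U_j\mapsto G_j$. Let $\Pi$ project onto the span of $G_0,\dots,G_{K-1}$, and put $\mathcal T=\sqrt\delta\,\mathcal J+\Pi$. If $E$ is in the span of the $U_j$, then $\underline E$ is orthogonal to $a_j$ for $j\ge K$. Hence (12) gives, in probability,
$$\|\tilde H\underline E\|\to\|\mathcal TE\|_{\mathcal H},\qquad\Big\|\tilde H^T\tilde H\underline E-\underline{\sqrt\delta\,\mathcal J^{-1}\mathcal TE+\mathcal TE}\Big\|\to0. \tag{13}$$

*2) The message passing iterates:* Start from $E_0=(0,\omega)$, and define
$$Z_{k+1}=\mathcal JE_k/\omega,\qquad E_{k+1}=\big(1-\eta(1+\tau Z_{k+1}),\ \sigma\big).$$
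Here $U_0,\dots,U_k$ is the Gram–Schmidt basis of $E_0,\dots,E_k$.

By (4) and induction, each $E_k$ has norm $\omega$ and each $Z_k$ is standard normal. Moreover, $Z_k$ is a combination of $G_0,\dots,G_{k-1}$ with a nonzero last coefficient. So $E_k$ is linearly independent of its predecessors, and the construction is well defined.

Let $\rho_k=\mathbb E[Z_kZ_{k+1}]$. Then $\rho_1=\sigma/\omega$ and $\rho_{k+1}=\Psi(\rho_k)$, where
$$\Psi(\rho)=\omega^{-2}\big(\sigma^2+\mathbb E[u(1+\tau Z)\,u(1+\tau Z')]\big)$$
and $Z,Z'$ are jointly standard normal with correlation $\rho$. The Hermite expansion shows that $\Psi$ is a power series with nonnegative coefficients. Also $\Psi(1)=1$ and $\Psi'(1)=\mathbb E\eta'^2/\delta<1$.

Thus $1-\rho_k$ evolves by a concave map whose slope at zero is below one. As in [3], it tends to zero geometrically. It follows that $Z_{k+1}-Z_k\to0$ and $E_k-E_{k-1}\to0$ in $\mathcal H$.

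Fix $k$, and evaluate $X,u,R,r$ at $h=1+\tau Z_k$. Put
$$x^k=\underline X,\qquad d=\mu(1/\underline r-1).$$
The entries of $x^k$ are i.i.d. with the law of $\eta(1+\tau Z)$. Below, $\epsilon_k$ denotes a positive deterministic quantity, possibly changing between lines, that tends to zero as $k\to\infty$.

We have
$$\mathcal TE_k=\delta\tau Z_{k+1}-\chi\tau Z_k,\qquad\sqrt\delta\,\mathcal J^{-1}\mathcal TE_k=\delta E_k-\chi E_{k-1}.$$
By (2) and (4), $\lambda(u+\tau Z_k)=\lambda(h-X)=\mu(1/r-1)X$. Therefore (13) shows that w.h.p.
$$\big|\,\|y-Hx^k\|^2-\lambda^2\tau^2\big|\le\epsilon_k,\qquad\|H^T(y-Hx^k)-d\,x^k\|\le\epsilon_k. \tag{14}$$

*3) A feasible point:* Fix an integer $\ell$, and extend the basis by
$$U_j=-rG_{j-1}/\sqrt\delta,\qquad k<j\le k+\ell^2 .$$
The extended family is orthonormal, because $\mathbb Er^2=\delta$ and the earlier elements do not involve $G_k,G_{k+1},\dots$. For the new indices,
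$$\sqrt\delta\,\mathcal TU_j=\delta G_j-\bar rG_{j-1}.$$

Split the new indices into $\ell$ consecutive blocks of length $\ell$. Let $V_p$ be $\sqrt\delta\,t/\ell$ times the sum of the $U_j$ in block $p$. Then
$$\sum_p\|\mathcal TV_p\|_{\mathcal H}^2=\frac{t^2}\ell\big((\ell-1)\mu^2+\delta^2+\bar r^2\big),\qquad\sum_pV_p^2=R^2S_\ell,$$
where $\ell S_\ell$ is chi-squared with $\ell$ degrees of freedom.

Form the $n\times\ell$ matrix with columns $\underline V_p$, and rescale its $i$th row to have length $\underline R_i$. Call the result $V$. The squared Frobenius norm of the change, divided by $n$, has a limit of at most $\mathbb E(\sqrt{S_\ell}-1)^2\le2/\ell$.

The pair $(x^k,VV^T)$ is feasible, and $\|H\|_{\rm op}\le\sqrt\delta+2$ w.h.p. Taking $k$ and $\ell$ large in (13) and (14), we obtain, for every $\epsilon>0$,
$$\min J\le J_*+\epsilon\quad\text{w.h.p.} \tag{15}$$
This statement concerns only the law of $\min J$. We may therefore return to the model with $K=k+1$.

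*4) A dual certificate:* For $v\in\mathbb R^n$, define $M(v)=\|Hv\|^2+\langle d,v^2\rangle$.

**Lemma IV.2.** *For each $\epsilon>0$, there is $c(\epsilon)>0$, independent of $k$, such that w.h.p. the following hold:*

- *(i) $M(v)\ge-\epsilon_k\|v\|^2$ for all $v$.*
- *(ii) $M(v)\ge c(\epsilon)-\epsilon_k$ whenever $\max_i|v_i|\le2$ and $\|v\|\ge\epsilon$.*

*Proof.* We use Gordon's comparison inequality [18], [19] in the following form. Let $\Gamma,g,g'$ have independent standard normal entries. Let $S$ be compact, $B$ a fixed matrix, and $F$ continuous. For every real $a$,
$$\mathbb P\Big(\min_{v\in S}\big\{|\Gamma Bv|^2+F(v)\big\}<a\Big)\le2\,\mathbb P\Big(\min_{v\in S}\big\{(|g'||Bv|+g^TBv)_+^2+F(v)\big\}\le a\Big).$$
This is the min-max inequality applied to $|\Gamma Bv|^2=\max_z(2z^T\Gamma Bv-|z|^2)$.

Condition on the variables with index below $K$. Apply the inequality to the rows $a_j$, $j\ge K$, with $B=I-P_{K-1}$. We may represent $g$ by $\underline G_K$. It then suffices to prove (i) on $\|v\|=1$, and (ii), for
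$$M'(v)=\sum_{j<K}\langle\sqrt\delta\,\underline U_j+\underline G_j,v\rangle^2+\big(\sqrt\delta\|Bv\|+\langle\underline G_K,v\rangle\big)_+^2+\langle d,v^2\rangle+o(1).$$
Here and below, $o(1)$ tends to zero in probability for fixed $k$, uniformly on $\|v\|\le2$.

Completing the square and using $\delta=\mu+\bar r$ gives
$$(\sqrt\delta\,\alpha+\zeta)^2\ge\mu\alpha^2-(\mu/\bar r)\zeta^2. \tag{16}$$
For $\alpha\ge0$, this also holds with a positive part on the left, because the right side is negative when $\zeta<-\sqrt\delta\,\alpha$.

The sum in $M'$ is unchanged by a common rotation of the $U_j$ and the $G_j$. Choose a rotation that makes the first pair $(E_{k-1}/\omega,Z_k)$. Discard that term, apply (16) to the others, and replace $E_{k-1}$ by $E_k$. We get
$$M'(v)\ge\mu\Big(\|v/\sqrt{\underline r}\|^2-\frac{\langle\underline u,v\rangle^2}{\omega^2}-\frac1{\bar r}\sum_{l=1}^K\langle\underline Y_l,v\rangle^2\Big)-\epsilon_k-o(1),$$
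where $Y_1,\dots,Y_K$ are i.i.d. standard normal and independent of $Z_k$.

Write $v/\sqrt{\underline r}=f_1+f_2$, where $f_1$ is the orthogonal projection onto the span of the vectors $\sqrt{\underline r}\,\underline Y_l$. Their Gram matrix tends to $\bar rI$, so
$$\bar r^{-1}\sum_l\langle\underline Y_l,v\rangle^2=\|f_1\|^2+o(1).$$
They are asymptotically orthogonal to $\sqrt{\underline r}\,\underline u$, so $\langle\underline u,v\rangle^2=\langle\sqrt{\underline r}\,\underline u,f_2\rangle^2+o(1)$.

The squared norm of $\sqrt{\underline r}\,\underline u$ tends to $\vartheta\omega^2$. Proposition III.2, the Cauchy–Schwarz inequality, and $r\le1/t$ now give, w.h.p.,
$$M'(v)\ge\tfrac12\mu(1-\vartheta)\|f_2\|^2-\epsilon_k\ge\tfrac12\mu t(1-\vartheta)\operatorname{dist}(v,\mathcal V)^2-\epsilon_k .$$
Here $\mathcal V$ is the span of the $\underline r\,\underline Y_l$, and distance is measured in $\|\cdot\|$. This proves (i).

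For (ii), write an element of $\mathcal V$ as $\alpha\,\underline r\,\underline Y$, where $\alpha\ge0$ and $Y$ is a unit combination of the $Y_l$. Put $\alpha_0=\epsilon/(3\sqrt\delta)$. If $\alpha\le\alpha_0$, this element has norm at most $\epsilon/2$ w.h.p., so its distance from $v$ is at least $\epsilon/2$. Otherwise, its squared distance from $v$ is at least
$$\big\|(\alpha_0\,\underline r\,|\underline Y|-2)_+\big\|^2\to\mathbb E(\alpha_0r|Y_1|-2)_+^2>0,$$
where the absolute value is entrywise. A finite net shows that both estimates are uniform in $Y$. Neither bound depends on $k$. ∎

*5) Conclusion:* Put $v_0=\hat x-x^k$, and write the spectral decomposition of $\hat\Sigma$ as $\sum_{l\ge1}v_lv_l^T$. Every $v_l$, including $v_0$, has entries in $[-2,2]$, and $\sum_{l\ge0}\|v_l\|^2\le5$.

Adding the zero quantity $\frac1n\sum_id_i(\hat x_i^2+\hat\Sigma_{ii}-1)$ to $J$ and expanding gives
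$$J(\hat x,\hat\Sigma)=\|y-Hx^k\|^2-\langle d,\underline R^2\rangle+2\big\langle d\,x^k-H^T(y-Hx^k),v_0\big\rangle+\sum_{l\ge0}M(v_l).$$
We have $-\langle d,\underline R^2\rangle\to\mu t^2(\delta-\bar r)=\mu^2t^2$. By (14), w.h.p.
$$\Big|J(\hat x,\hat\Sigma)-J_*-\sum_{l\ge0}M(v_l)\Big|\le\epsilon_k .$$

Lemma IV.2(i) and (15) prove (a). They also show that $M(v_l)\le\epsilon_k$ for every $l$. Given $\epsilon>0$, choose $k$ large. Lemma IV.2(ii) then gives $\max_{l\ge0}\|v_l\|<\epsilon$ w.h.p. The bound for $l=0$ proves (b), and the bounds for $l\ge1$ prove (c).

The variable $\eta(1+\tau Z)$ has no atom at zero and has the sign of $1+\tau Z$. Hence $\mathrm{BER}\to Q(1/\tau)$.

This argument applies to every fixed point. The limiting BER determines $\tau$, and the law in (b) then determines the increasing function $\eta$. The identity $h=bX+\kappa tX/R$ determines $b$ and $t$. So the fixed point is unique. ∎

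### E. Proof of Theorem III.4

The point $(x_o,0)$ is feasible, and its objective value tends to $\delta\sigma^2$. By Theorem III.3(a),
$$\lambda^2(\tau^2+\kappa^2t^2)\le\delta\sigma^2. \tag{17}$$
Since $u\ge0$, the Cauchy–Schwarz inequality gives
$$\chi\tau=\mathbb E[-Zu]\le\sqrt{\mathbb Eu^2/2}\le\tau\sqrt{\delta/2}.$$
Thus $\lambda\ge\delta/4$, and (17) shows that $\tau$ and $\kappa t$ are $O(\sigma)$. Also, by (4) and (17),
$$(1-\chi/\delta)^2\le\frac{\sigma^2}{\delta\tau^2}\le1 .$$

It therefore suffices to prove $\chi\to0$. We have $\eta'\le t^2r^3/\kappa$, $\mathbb Er^2=\delta$, and $\mathbb E\eta'^2<\delta$. If $t^2/\kappa\to0$, then $\eta'\to0$ in probability, and $\chi\to0$ by uniform integrability.

Along a subsequence on which $\kappa$ is bounded away from zero, $t^2/\kappa\to0$ follows from $\kappa t=O(\sigma)$. Suppose instead that $\kappa\to0$. Then
$$\mathbb E(r-1)^2\le2\mu\le2\kappa\delta\to0 .$$
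The function $r$ decreases on $h\ge0$, and the events $\{0<h<1\}$ and $\{h>1\}$ have probabilities tending to $1/2$. So its value $r_1$ at $h=1$ tends to one. Applying (5) at $s=0$ gives $t^2r_1^2\le2u\le2\kappa(1/r_1-1)$. Again $t^2/\kappa\to0$, which proves the first claim.

Now let $\delta>1$. Then $\kappa\ge\mu/\delta\ge\kappa_0\triangleq1-\delta^{-1/2}$. Choose $\epsilon\in(0,1)$ with $(1-\epsilon)^{-2}<\delta$. By (2), $r\le(1-\epsilon)^{-1}$ whenever $h\ge1-\epsilon\kappa$. Hence
$$\delta\le(1-\epsilon)^{-2}+t^{-2}Q(\epsilon\kappa_0/\tau),$$
so $t^2=O(e^{-c/\sigma^2})$ for some $c>0$. Since $u^2\le R^2$ for $h\ge0$,
$$0\le\delta\tau^2-\sigma^2=\mathbb Eu^2\le\delta t^2+4Q(1/\tau).$$
The right side is exponentially small in $1/\sigma^2$. Therefore $1/\tau^2-\delta/\sigma^2\to0$, and the second claim follows from $Q(a)\sim e^{-a^2/2}/(a\sqrt{2\pi})$. ∎

## V. Conclusions

For real Gaussian channels with $\delta\ge1$, the output of SDR is asymptotically distributed as a fixed scalar function of the transmitted symbol observed in Gaussian noise. The equations (4) determine both the function and the noise level. At low noise, SDR loses nothing in signal-to-noise ratio relative to the matched filter bound, although the relaxation is not tight at any fixed noise level. Overloaded channels and complex constellations are not covered by this analysis.
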